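\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{formalprotocol}{Theorem~\ref{thm:protocol}}
\newtheorem*{formalhardness}{Theorem~\ref{thm:hardness}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\maxcard}{Max-Card-$k$}

\title{The One-way Communication Complexity of Submodular Maximization\\ for Every Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
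\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function under a cardinality constraint $k$ when a ground set of size $N$ is split among $p$ players who communicate one way. Feldman, Norouzi-Fard, Svensson, and Zenklusen introduced this model. They showed that the best approximation guarantee attainable with short messages is $2/3$ for two players, and that it tends to $1/2$ as $p$ grows.

We determine this guarantee for every $p$. It equals $p/(2p-1)$ for general monotone submodular functions and $(p+1)/(2p)$ for coverage functions. For fixed $p$, our protocols attain these values with messages of $O(k^p)$ elements, and they come within any constant $\eps$ of them with $O(k)$ elements. Conversely, exceeding either value by $\eps$ requires a message of $\Omega(\eps N/p)$ bits once $k\geq 40p^2/\eps$. Unlike earlier bounds, this one does not decay with $k$. It follows that a single-pass streaming algorithm with guarantee $1/2+\eps$ needs $\Omega(\eps^2N)$ bits of memory for all $k=\Omega(\eps^{-3})$ and $N\geq 32k$, which is optimal for constant $\eps$.
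\end{abstract}

\section{Introduction}\label{sec:intro}

Given a function $f\colon 2^W\to\mathbb{R}_{\geq0}$ on a finite ground set $W$, write $f(A\mid B)=f(A\cup B)-f(B)$ for the gain from adding $A$ to $B$. The function is \emph{monotone} if these gains are non-negative, and it is \emph{submodular} if
\[
 f(\{v\}\mid A)\geq f(\{v\}\mid B)\qquad\text{whenever } A\subseteq B\subseteq W \text{ and } v\in W\setminus B.
\]
The standard examples are \emph{(weighted) coverage functions}. Here each element of $W$ covers some points of a finite universe with non-negative weights, and $f(S)$ is the total weight covered by $S$.

In the problem \maxcard{}, one looks for a set of at most $k$ elements maximizing a monotone submodular function. Its offline approximability is classical: the greedy algorithm achieves $1-1/e$~\cite{NWF78}, and efficient algorithms can do no better~\cite{NW78,Fei98}. When the input is too large to be held at once, a different obstacle appears. Elements have to be discarded before it is known which of them complement the rest of the input. Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ23} isolated this obstacle in a one-way communication model with $p$ players. They solved its two extreme cases, $p=2$ and $p\to\infty$. This paper solves all the cases in between. We describe the communication results first and their consequences afterwards.

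\subsection{One-way Communication Complexity of Max-Card-$k$}

Each player $i\in[p]=\{1,\dots,p\}$ holds a private set $V_i\subseteq W$. The players speak in order, each sending one message to the next. A player may evaluate $f$ on her own part of the ground set and on the earlier parts, but not on the later ones. The last player outputs at most $k$ elements of $V_1\cup\dots\cup V_p$. Computation is free, and we ask which approximation guarantees are possible with messages much shorter than $N=|W|$. Section~\ref{sec:model} gives the details.

For two players, \cite{FNSZ23} gives a $2/3$-approximation with $O(k^2)$ elements of communication, and shows that $2/3+\eps$ requires $\Omega(\eps N/k)$ bits. For $p$ players, it shows that the guarantee
\begin{equation}\label{eq:old}
 \frac{p+H_p^2}{2p-H_p}\,(1+\eps),\qquad\text{where } H_p=1+\tfrac12+\dots+\tfrac1p,
\end{equation}
requires $\Omega(\eps N/p^3)$ bits, already for coverage functions and $k=p$. That proof is a reduction from the chained index problem of~\cite{CDK19}. Sundaresan~\cite{Sun24} later found the optimal bound for chained index, which replaces $p^3$ by $p^2$ when $N$ is large compared with $p$. On the algorithmic side, streaming algorithms~\cite{BMKK14,KMZ19} give $1/2-\eps$ for any number of players. As far as we know, no protocol with short messages was known to beat $1/2$ by a constant independent of $k$ for any $p\geq3$. For three players, the right answer was only known to lie in $[1/2,2/3]$.

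We show that the answers for general functions and for coverage functions are, respectively,
\[
 \alpha_p=\frac{p}{2p-1}\qquad\text{and}\qquad\gamma_p=\frac{p+1}{2p}.
\]

\begin{theorem}\label{thm:protocol}
For every fixed $p\geq2$, there is a $p$-player protocol for \maxcard{} with approximation guarantee $\alpha_p$ whose messages consist of $O(k^p)$ elements. If a constant loss $\eps>0$ in the guarantee is allowed, then $O(k)$ elements suffice. For coverage functions, the same holds with $\gamma_p$ in place of $\alpha_p$.
\end{theorem}

\begin{theorem}\label{thm:hardness}
Let $p\geq2$ and $\eps>0$, and let $k$ be large enough in terms of $p$ and $\eps$. Every $p$-player protocol for \maxcard{} with approximation guarantee $\alpha_p+\eps$ sends a message of $\Omega(\eps N/p)$ bits. For coverage functions, the same holds with $\gamma_p$ in place of $\alpha_p$.
\end{theorem}

Thus three players can achieve exactly $3/5$, four players exactly $4/7$, and so on. The distance to $1/2$ is $1/(4p-2)$, whereas \eqref{eq:old} bounds it by $O(\log^2p/p)$. Messages of $N$ bits suffice to solve the problem exactly, so the communication bound in Theorem~\ref{thm:hardness} is optimal for constant $p$ and $\eps$. Even for two players, it improves on~\cite{FNSZ23} by a factor of $k$.

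We prove Theorem~\ref{thm:protocol} in Section~\ref{sec:protocol}. Each player extends a partial solution by a set that balances its present value against the value that it leaves for the later players. The right balance depends on how many players remain. When only one remains, the requirement is the \emph{addition robustness} of D\"utting, Fusco, Lattanzi, Norouzi-Fard, Svensson, and Zadimoghaddam~\cite{DFL25}. In their work on consistent submodular maximization, they used linear programming duality to show that its optimal factor is $2/3$ in general and $3/4$ for coverage functions. Fu, Zhang, and Tao~\cite{FZT26} recently showed that the general factor drops to $2-\sqrt2$ when only polynomially many queries are allowed. Our extension lemmas generalize the two factors of~\cite{DFL25} to a form that can be iterated, and they construct the sets directly.

We prove Theorem~\ref{thm:hardness} in Section~\ref{sec:hardness}. As in~\cite{FNSZ23}, each player's share of the optimal solution is hidden from her and is revealed to her successor. The fraction $p/(2p-1)$ has appeared in a related setting. Huang, Kakimura, Mauras, and Yoshida~\cite{HKMY22} proved it as a streaming hardness bound for a \emph{partition matroid} of rank $p$, where the constraint allows one element from each of $p$ consecutive classes. Under a cardinality constraint, a protocol can move its budget freely between the players, and the hard function has to withstand every such reallocation. We achieve this by giving the players suitably unequal shares of the optimal solution.

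Our protocols take exponential time, as does the $2/3$-approximation of~\cite{FNSZ23}, and their messages grow exponentially with $p$. We do not know whether a polynomial dependence on $p$ is possible. Also, Theorem~\ref{thm:hardness} needs $k=\Omega(p^2/\eps)$, so \eqref{eq:old} is not superseded in the special case $k=p$.

\subsection{Applications to Data Streams and Robustness}

\paragraph{Data stream algorithms.}
In a single pass, $1/2-\eps$ can be achieved while storing $O(k/\eps)$ elements~\cite{KMZ19}. Beating $1/2$ by $\eps$ requires $\Omega(\eps N/k^3)$ bits by~\cite{FNSZ23}, and $\Omega(\eps N/k^2)$ bits for large $N$ by~\cite{Sun24}. (For the recent progress on matroid constraints and multiple passes, see~\cite{HMM26}.) These bounds leave room for an algorithm that beats $1/2$ while remembering only a $1/\mathrm{poly}(k)$ fraction of the stream. We rule this out.

\begin{theorem}\label{thm:stream}
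Let $\eps\in(0,1/2]$, $k\geq180/\eps^3$, and $N\geq32k$. Every single-pass streaming algorithm for \maxcard{} on a ground set of size $N$ with approximation guarantee $1/2+\eps$ uses at least $\eps^2N/36$ bits of memory. This holds even for randomized algorithms and coverage functions.
\end{theorem}

The proof is in Appendix~\ref{app:applications}. In the other direction, a streaming algorithm can simulate Theorem~\ref{thm:protocol} by buffering $\lceil N/p\rceil$ elements at a time. Taking $p=\Theta(1/\eps)$ shows that, for small $\eps$, storing $O(\eps N)+O_\eps(k)$ elements is enough for $1/2+\eps$. We leave the exact dependence on $\eps$ open.

\paragraph{Robust submodular maximization.}
Here one computes a summary of the ground set, after which up to $d\geq1$ elements are deleted. A solution must then be extracted from the surviving part of the summary, and it is compared with the best solution among all surviving elements. Summaries of $O(dk\log(k)/\eps)$ elements suffice for a $(2/3-\eps)$-approximation~\cite{FNSZ23}. Our two-player protocol removes the logarithm (see Appendix~\ref{app:applications}).

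\begin{corollary}\label{cor:robust}
Robust submodular maximization has a $(2/3-\eps)$-approximation algorithm with summaries of $O(dk/\eps)$ elements.
\end{corollary}

\section{Formal Statement of Model and Results}\label{sec:model}

We use the model of~\cite{FNSZ23}. All players know $k$, the ground set $W$, and a partition of $W$ into $W_1,\dots,W_p$. An instance consists of a non-negative monotone submodular function $f$ on $W$ and of sets $V_i\subseteq W_i$. Player $i$ receives $V_i$ and a value oracle for the restriction of $f$ to $W_1\cup\dots\cup W_i$. A set is \emph{feasible} if it is a subset of $V=V_1\cup\dots\cup V_p$ of size at most $k$.

For $i=1,\dots,p-1$, player $i$ computes a message from her input and the message of player $i-1$ (if $i>1$), and sends it to player $i+1$. Player $p$ then outputs a feasible set $S$. The protocol has \emph{approximation guarantee} $\theta$ if, on every instance, $\E[f(S)]$ is at least $\theta$ times the largest value of a feasible set. Its \emph{communication complexity} is the maximum length of a message, over all instances and random choices. We measure our protocols in elements; the length in bits is larger by a factor of $O(\log N)$.

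Our protocols use only the elements that a player holds or receives. Our lower bound applies to arbitrary messages and allows shared randomness. It even allows the protocol to output infeasible sets, provided that these count as having value $0$.

\begin{formalprotocol}
Let $p\geq2$ and $\eps\in(0,1]$. There are deterministic $p$-player protocols for \maxcard{} with
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item approximation guarantee $\alpha_p$ and communication complexity at most $k(2k+2p)^{p-1}$ elements;
\item approximation guarantee $\alpha_p-\eps$ and communication complexity at most $k(4p/\eps)^{p-1}$ elements.
\end{enumerate}
For weighted coverage functions, there are randomized protocols with the same communication complexities and with guarantees $\gamma_p$ and $\gamma_p-\eps$, respectively.
\end{formalprotocol}

\begin{formalhardness}
Let $p\geq2$, $\eps\in(0,1/2]$, $k\geq40p^2/\eps$, and $N\geq32k$. There is a partitioned ground set of size $N$ on which every randomized $p$-player protocol for \maxcard{} with approximation guarantee $\alpha_p+\eps$ has communication complexity at least $\eps N/(12p)$ bits. The same holds for protocols with guarantee $\gamma_p+\eps$ on weighted coverage functions.
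\end{formalhardness}

\section{Preliminaries: Submodularity and a Block Version of INDEX}\label{sec:prelim}

Every monotone submodular function $g$ satisfies, for all sets $A,B,C$,
\begin{equation}\label{eq:basic}
 0\leq g(A\mid B\cup C)\leq g(A\mid B)\qquad\text{and}\qquad g(A\cup B\mid C)\leq g(A\mid C)+g(B\mid C).
\end{equation}
If $g$ is also non-negative, $A\neq\varnothing$, and $0\leq r\leq|A|$ is an integer, then
\begin{equation}\label{eq:subset}
 \text{some } A'\subseteq A \text{ with } |A'|=r \text{ satisfies } g(A')\geq\frac{r}{|A|}\,g(A).
\end{equation}
To see this, insert the elements of $A$ in any order and keep the $r$ elements with the largest gains.

The lower bound needs one fact from information theory. It says that a short message does not let its receiver recover many bits of a random block of the input. This is a variant of the usual bound for INDEX and random access codes~\cite{Nay99}; see~\cite{BRW08} for related multi-bit statements. We include the short proof. Entropies are measured in bits.

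\begin{lemma}\label{lem:index}
Let $Z_1,\dots,Z_n$ be independent and uniform in $\{0,1\}^\ell$, and let $J$ be uniform in $[n]$ and independent of them. Let $M$ be a string of at most $C$ bits determined by $Z=(Z_1,\dots,Z_n)$. Suppose that a decoder, as a function of $(M,J)$, selects some number $A$ of positions in $[\ell]$ and guesses the bits of $Z_J$ in these positions. If $\mathcal{E}$ is the event that all guesses are correct, then
\[
 \E[A\cdot\one_{\mathcal{E}}]\leq1+\frac{C+1}{n}.
\]
\end{lemma}
\begin{proof}
Condition on $M=\mu$ and $J=j$. This fixes $A$ and the guesses. Let $\pi$ be the conditional probability of $\mathcal{E}$. Exactly $2^{\ell-A}$ values of $Z_j$ agree with the guesses, and $J$ is independent of $(Z,M)$. Hence,
\[
 H(Z_j\mid M=\mu)\leq1+\pi(\ell-A)+(1-\pi)\ell=1+\ell-\pi A.
\]
Averaging over $\mu$ and $j$ gives $\E[A\cdot\one_{\mathcal{E}}]\leq1+\frac1n\sum_jI(Z_j;M)$. As the blocks are independent, we have $\sum_jI(Z_j;M)\leq I(Z;M)\leq H(M)\leq C+1$.
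\end{proof}

\section{Protocols for Any Number of Players}\label{sec:protocol}

In this section we prove Theorem~\ref{thm:protocol}. We treat both classes of functions together. Let $\theta_q=\alpha_q$ in the general case and $\theta_q=\gamma_q$ in the coverage case. In both cases, $\theta_1=1$.

Suppose that a player is followed by $q$ others, and that $R$ is their share of the optimal solution. If she selects a set $X$, then we expect them to collect a $\theta_q$ fraction of what $R$ adds to $X$. This suggests the following requirement on her choice.

\begin{definition}\label{def:safe}
Let $g$ be a monotone submodular function on $W$ with $g(\varnothing)=0$, let $Y\subseteq W$, and let $\kappa\geq0$ and $q\geq1$ be integers. A random set $X\subseteq Y$ that always has size at most $\kappa$ is a \emph{$q$-safe extension} for $(g,Y,\kappa)$ if
\[
 \E\bigl[g(X)+\theta_q\,g(R\mid X)\bigr]\geq\theta_{q+1}\,g(O\cup R)
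\]
for all $O\subseteq Y$ with $|O|\leq\kappa$ and all $R\subseteq W$.
\end{definition}

The player does not know $R$ and cannot evaluate $g$ on it. Nevertheless, she can find a safe extension.

\begin{lemma}\label{lem:general}
In the general case, the distribution of a $q$-safe extension can be computed from the values of $g$ on subsets of $Y$, and it is supported on at most $2q$ sets.
\end{lemma}

\begin{lemma}\label{lem:coverage}
In the coverage case, if $g$ is a weighted coverage function, then the distribution of a $q$-safe extension can be computed from the values of $g$ on subsets of $Y$.
\end{lemma}

We first derive the theorem from these lemmas, and then prove them in Sections~\ref{sec:general} and~\ref{sec:coverage}.

\subsection{The Protocol}

The players do not know how the optimal solution is divided among them, so they try all divisions of the budget into multiples of an integer parameter $\delta\geq1$. A message is a list of entries $(P,b)$, where $P$ is a partial solution and $b\geq|P|$ is the budget allotted to it so far. The list $L_0$ has the single entry $(\varnothing,0)$.

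\begin{protocol}[Repeated safe extension]\label{prot:main}\mbox{}\\
\textbf{Player $i$, for $i=1,\dots,p-1$.} Start with an empty list $L_i$. For every entry $(P,b)$ of $L_{i-1}$ and every multiple $\kappa$ of $\delta$ with $0\leq\kappa\leq k-b$, do the following.
\begin{enumerate}[itemsep=0pt]
\item Compute the distribution of a $(p-i)$-safe extension for $(f(\cdot\mid P),V_i,\kappa)$.
\item In the general case, append $(P\cup X,b+\kappa)$ to $L_i$ for every $X$ in its support. In the coverage case, do so for one set $X$ drawn from the distribution.
\end{enumerate}
Send $L_i$ to player $i+1$.\\
\textbf{Player $p$.} Output the best set $\widehat S$ of at most $k$ elements among those that belong to $V_p$ or appear in $L_{p-1}$.
\end{protocol}

The function $f(\cdot\mid P)$ is monotone and submodular, and it vanishes on $\varnothing$. If $f$ is a weighted coverage function, then so is $f(\cdot\mid P)$, as one sees by deleting the points covered by $P$. Player $i$ only queries $f$ on subsets of $P\cup V_i$. Thus the protocol is well defined, and its output is feasible.

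\begin{lemma}\label{lem:chain}
Let $O\subseteq V$ and $O_i=O\cap V_i$. Suppose that $\kappa_1,\dots,\kappa_{p-1}$ are multiples of $\delta$ with $|O_i|\leq\kappa_i$ for all $i<p$ and $\kappa_1+\dots+\kappa_{p-1}+|O_p|\leq k$. Then $\E[f(\widehat S)]\geq\theta_pf(O)$.
\end{lemma}
\begin{proof}
Let $P_0=\varnothing$. For $i=1,\dots,p-1$, let $P_i=P_{i-1}\cup X$, where $X$ is the safe extension that player $i$ computes for $P_{i-1}$ and $\kappa_i$. In the coverage case, $X$ is the set that she draws. In the general case, we draw $X$ only for the analysis, and all its outcomes are in her list. Either way, $(P_i,\kappa_1+\dots+\kappa_i)$ is always an entry of $L_i$.

Write $O_{>i}=O_{i+1}\cup\dots\cup O_p$, and consider the potential
\[
 \Phi_i=f(P_i)+\theta_{p-i}\,f(O_{>i}\mid P_i)\qquad\text{for } i=0,\dots,p-1.
\]
Condition on the choices preceding player $i$, and let $g=f(\cdot\mid P_{i-1})$. Definition~\ref{def:safe}, applied to $O_i$ and $R=O_{>i}$, gives
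\[
 \E[\Phi_i]=f(P_{i-1})+\E\bigl[g(X)+\theta_{p-i}\,g(O_{>i}\mid X)\bigr]\geq f(P_{i-1})+\theta_{p-i+1}\,g(O_{>i-1})=\Phi_{i-1}.
\]
We have $\Phi_0\geq\theta_pf(O)$ because $f(\varnothing)\geq0$ and $\theta_p\leq1$. At the other end, $\theta_1=1$ gives $\Phi_{p-1}=f(P_{p-1}\cup O_p)$. This set has at most $k$ elements, all available to the last player. Therefore, $\E[f(\widehat S)]\geq\E[\Phi_{p-1}]\geq\theta_pf(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Let $D=\lfloor k/\delta\rfloor$. There are $\binom{D+p-1}{p-1}$ sequences $(\kappa_1,\dots,\kappa_{p-1})$ of non-negative multiples of $\delta$ with sum at most $k$. For each choice of $\kappa$, player $i$ replaces an entry by at most $2(p-i)$ entries. Hence, every list has at most
\begin{equation}\label{eq:count}
 \binom{D+p-1}{p-1}\,2^{p-1}(p-1)!=\prod_{q=1}^{p-1}2(D+q)\leq\bigl(2D+2(p-1)\bigr)^{p-1}
\end{equation}
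entries, and each entry contains at most $k$ elements.

Let $O^*$ be an optimal solution. For the exact guarantee, take $\delta=1$ and apply Lemma~\ref{lem:chain} with $O=O^*$ and $\kappa_i=|O_i|$. The communication bound follows from~\eqref{eq:count} with $D=k$.

For the guarantee $\theta_p-\eps$, take $\delta=\lfloor\eps k/(p-1)\rfloor+1$. Then $D\leq(p-1)/\eps$, so \eqref{eq:count} is at most $(4p/\eps)^{p-1}$. Let $r=k-(p-1)(\delta-1)$, and note that $r\geq(1-\eps)k$. There is a set $O\subseteq O^*$ with $|O|\leq r$ and $f(O)\geq(1-\eps)f(O^*)$: take $O^*$ itself if $|O^*|\leq r$, and use \eqref{eq:subset} otherwise. For $i<p$, obtain $\kappa_i$ by rounding $|O_i|$ up to a multiple of $\delta$. The rounding adds at most $(p-1)(\delta-1)$ in total, so Lemma~\ref{lem:chain} applies. It gives $\E[f(\widehat S)]\geq(1-\eps)\theta_pf(O^*)\geq(\theta_p-\eps)f(O^*)$.
\end{proof}

\subsection{Safe Extensions for General Functions}\label{sec:general}

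We build $2q$ sets greedily, one whole set at a time. Each set is rewarded both for what it adds to its predecessors and for its own value. The weight of the second reward decreases along the sequence, in the spirit of greedy algorithms with time-dependent objectives such as~\cite{Fel21}.

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Define
\[
 a=\alpha_q,\qquad\beta=\frac{1-a}{a}=\frac{q-1}{q},\qquad c_j=2q+1-j,\qquad T=\sum_{j=1}^{2q}c_j=q(2q+1).
\]
Let $U_0=\varnothing$. For $j=1,\dots,2q$, choose
\begin{equation}\label{eq:greedy}
 X_j\in\operatorname*{arg\,max}_{B\subseteq Y,\ |B|\leq\kappa}\ \bigl\{g(B\mid U_{j-1})+\beta c_j\,g(B)\bigr\},
\end{equation}
and let $U_j=U_{j-1}\cup X_j$. The random set $X$ equals $X_j$ with probability $c_j/T$.

Fix $O$ and $R$ as in Definition~\ref{def:safe}, and put $\Delta=g(O\mid R)$ and $s_j=g(X_j\mid R)$. By~\eqref{eq:basic}, we have $g(O)\geq\Delta$. By~\eqref{eq:basic} and monotonicity, we also have
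\[
 g(O\mid U_{j-1})\geq g(O\mid U_{j-1}\cup R)\geq g(O\mid R)-g(U_{j-1}\mid R)\geq\Delta-\sum_{h<j}s_h.
\]
The set $O$ is a candidate in~\eqref{eq:greedy}, and therefore
\[
 g(X_j\mid U_{j-1})+\beta c_j\,g(X_j)\geq(1+\beta c_j)\Delta-\sum_{h<j}s_h.
\]
We sum this over $j$. The first terms on the left add up to $g(U_{2q})$, which is at most $g(U_{2q}\cup R)\leq g(R)+\sum_hs_h$. After rearranging, $s_h$ has the coefficient $1+(2q-h)=c_h$, and we obtain
\begin{equation}\label{eq:sum}
 g(R)+\sum_{j=1}^{2q}c_j\bigl(s_j+\beta g(X_j)\bigr)\geq(2q+\beta T)\Delta=(T-1)\Delta.
\end{equation}
The equality holds because $2q+(q-1)(2q+1)=2q^2+q-1$.

For every $j$,
\[
 g(X_j)+a\,g(R\mid X_j)=(1-a)g(X_j)+a\,g(X_j\cup R)=a\bigl(g(R)+s_j+\beta g(X_j)\bigr).
\]
Averaging this identity with the weights $c_j/T$ and using~\eqref{eq:sum}, we get
\[
 \E\bigl[g(X)+a\,g(R\mid X)\bigr]\geq a\left(g(R)+\frac{(T-1)\Delta-g(R)}{T}\right)=a\cdot\frac{T-1}{T}\cdot g(O\cup R).
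\]
It remains to observe that
\[
 a\cdot\frac{T-1}{T}=\frac{q}{2q-1}\cdot\frac{(2q-1)(q+1)}{q(2q+1)}=\frac{q+1}{2q+1}=\alpha_{q+1}.\qedhere
\]
\end{proof}

For two players, the rule is particularly simple. The first player computes a best set of size at most $\kappa$, then a best addition to it of size at most $\kappa$, and sends both.

\subsection{Safe Extensions for Coverage Functions}\label{sec:coverage}

For coverage functions, a single distribution works for all $q$. It is the one for which two independent samples cover the most.

\begin{proof}[Proof of Lemma~\ref{lem:coverage}]
Among the distributions on subsets of $Y$ of size at most $\kappa$, choose one maximizing $\E[g(X\cup X')]$, where $X$ and $X'$ are independent samples. A maximizer exists by compactness, and finding it requires only the values of $g$ on subsets of $Y$.

Fix $O$ and $R$. If we mix the distribution with the point mass at $O$, the objective changes at the initial rate $2(\E[g(X\cup O)]-\E[g(X\cup X')])$. By optimality, this rate is not positive.

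For a point $u$ of the universe, let $\omega_u$ be its weight, and let $z_u$ be the probability that $X$ does not cover it. Let $o_u,r_u\in\{0,1\}$ indicate whether it is covered by $O$ and by $R$, respectively. The optimality condition becomes
\begin{equation}\label{eq:firstorder}
 \sum_u\omega_u\bigl(z_u(1-o_u)-z_u^2\bigr)\geq0.
\end{equation}
Let $a=\gamma_q\in(0,1]$. Subtracting $a$ times the left-hand side of~\eqref{eq:firstorder} gives
\begin{align*}
 \E\bigl[g(X)+a\,g(R\mid X)\bigr]&=\sum_u\omega_u(1-z_u+az_ur_u)\\
 &\geq\sum_u\omega_u\bigl(1-z_u+az_u^2+az_u(o_u+r_u-1)\bigr).
\end{align*}
If $O\cup R$ does not cover $u$, then the factor multiplying $\omega_u$ is $(1-z_u)(1-az_u)\geq0$. If it does, then this factor is at least
\[
 1-z_u+az_u^2\geq1-\frac1{4a}=\frac{q+2}{2(q+1)}=\gamma_{q+1}.
\]
The sum is thus at least $\gamma_{q+1}\,g(O\cup R)$.
\end{proof}

\section{Hardness for Any Number of Players}\label{sec:hardness}

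In this section we prove Theorem~\ref{thm:hardness}. Throughout, $m=p-1$, and $\theta$ stands for either $\alpha_p$ or $\gamma_p$.

The hard instances are built from a \emph{base function} on a set of items. There are $p$ \emph{special} items $o_1,\dots,o_p$, and there are \emph{ordinary} items of types $1,\dots,m$. The value of a set is $G(x,y)$, where $x_i\in\mathbb{Z}_{\geq0}$ counts its ordinary items of type $i$, and $y_a\in\{0,1\}$ indicates whether it contains $o_a$. We write $\be_i$ for the $i$-th unit vector, and $\zero$ and $\one$ for the all-zeros and all-ones vectors.

\begin{lemma}\label{lem:base}
For each $\theta\in\{\alpha_p,\gamma_p\}$, there are a function $G\colon\mathbb{Z}_{\geq0}^m\times\{0,1\}^p\to[0,1]$ and prices $\lambda_1,\dots,\lambda_m$ with the following properties.
\begin{itemize}
\item \emph{Validity:} For any finite supply of ordinary items, $G$ defines a monotone submodular set function. If $\theta=\gamma_p$, it defines a weighted coverage function. Moreover, $G(\zero,\zero)=0$, $G(\zero,\one)=1$, and $G(\zero,\be_i)\leq2/p$ for $i\in[m]$.
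\item \emph{Indistinguishability:} Let $i\in[m]$. If $x_j=0$ for all $j>i$ and $y_j=0$ for all $j\geq i$, then $G(x,y+\be_i)=G(x+\be_i,y)$.
\item \emph{Value gap:} For all $x$,
\[
 G(x,\be_p)\leq\theta+\sum_{i=1}^m\lambda_i(x_i-1),\qquad\text{and}\qquad\frac{p-i}{2p^2}\leq\lambda_i\leq\frac{2(p-i)}{p^2}\quad\text{for } i\in[m].
\]
\end{itemize}
\end{lemma}

Section~\ref{sec:intuition} explains the plan, and Section~\ref{sec:base} proves the lemma. Section~\ref{sec:instances} turns a base function into instances of \maxcard{}, and Section~\ref{sec:lower} proves the communication bound.

\subsection{Intuitive Description of the Construction}\label{sec:intuition}

Player $i<p$ holds $o_i$ and many ordinary items of type $i$, and the last player holds $o_p$. By indistinguishability, player $i$ cannot tell which of her items is special, so she is unlikely to pass it on. The last player is then left with $o_p$ and with ordinary items. This scheme is taken from~\cite{FNSZ23}. It was also used in~\cite{HKMY22} for partition matroids.

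\paragraph{Prices.}
In our base functions, $o_p$ together with one ordinary item of each type has value $\theta$. However, early types are worth more than late ones, so a protocol gains by taking many early items. In~\cite{FNSZ23}, this is countered by changing the function until all types are almost equally attractive, which produces the terms $H_p$ and $H_p^2$ in~\eqref{eq:old}. We leave the function unchanged and make early items more expensive. An item of type $i$ is split into a number of elements proportional to $\lambda_i$, and a partly selected item counts as present with the corresponding probability. (Splitting of this kind appears in the two-player construction of~\cite[Section~4.2]{FNSZ23}.) The budget constraint now reads $\sum_i\lambda_ix_i\leq\sum_i\lambda_i$, up to rounding. The value gap property shows that no reallocation of the budget yields more than $\theta$.

\paragraph{One bit per element.}
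If all the elements of an item arrive together, then one bit tells whether the item is present. This is why the two-player bound of~\cite{FNSZ23} loses a factor of $k$. We give each element an equivalent twin, and exactly one of the two is in the input. To use a constant fraction of a special item, the protocol has to name many twins correctly, and Lemma~\ref{lem:index} makes this expensive. This step uses the fact that a protocol must output a set, and not merely estimate the optimal value.

\subsection{Construction of the Base Functions}\label{sec:base}

\begin{proof}[Proof of Lemma~\ref{lem:base} for $\theta=\alpha_p$]
Take $2m$ bins, where bin $a$ has capacity $c_a=2m+1-a$. The total capacity is $\Lambda=m(2m+1)$. An ordinary item of type $i$ puts one unit into every bin $a\geq i$. For $i\in[m]$, the item $o_i$ fills bin $i$, and $o_p$ fills the remaining $m$ bins. The value of a set is the fraction of the total capacity that it fills:
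\[
 G(x,y)=\frac1\Lambda\sum_{a=1}^{2m}\min\Bigl\{c_a,\ \sum_{i\leq\min\{a,m\}}x_i+c_a\,y_{\min\{a,p\}}\Bigr\}.
\]
For $p=2$, this is the function underlying the two-player bound of~\cite{FNSZ23}. Marginal values that drop by one unit per ordinary item also occur in the cardinality construction of~\cite{HKMY22}.

\emph{Validity.} Each summand is a truncated non-negative additive function, and hence is monotone and submodular. Clearly, $G(\zero,\zero)=0$ and $G(\zero,\one)=1$. For $i\in[m]$, we have $G(\zero,\be_i)=c_i/\Lambda\leq2/(2m+1)\leq2/p$.

\emph{Indistinguishability.} Neither $o_i$ nor an ordinary item of type $i$ affects the bins $a<i$. The bins $a\geq i$ have the capacities $c_i,c_i-1,\dots,1$. Under $(x,y)$, each of them receives the same number $\sigma=x_1+\dots+x_i$ of units. Adding one more ordinary item of type $i$ makes their total content
\[
 \sum_{h=1}^{c_i}\min\{h,\sigma+1\}=\sum_{h=1}^{c_i}\bigl(1+\min\{h-1,\sigma\}\bigr)=c_i+\sum_{h=1}^{c_i-1}\min\{h,\sigma\}.
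\]
The right-hand side is their total content after adding $o_i$ instead.

\emph{Value gap.} Let $y=\be_p$. The last $m$ bins hold $m(m+1)/2$ in total, and a bin $a\leq m$ holds at most $x_1+\dots+x_a$. Since $\sum_{i=1}^m(p-i)=m(m+1)/2$,
\[
 \Lambda\cdot G(x,\be_p)\leq\frac{m(m+1)}2+\sum_{i=1}^m(p-i)x_i=m(m+1)+\sum_{i=1}^m(p-i)(x_i-1).
\]
Now $m(m+1)/\Lambda=p/(2p-1)$, so we can take $\lambda_i=(p-i)/\Lambda$. These prices are in the required range because $\Lambda=(p-1)(2p-1)\in[p^2/2,\,2p^2]$.
\end{proof}

For coverage functions, we use the family called $\mathcal{G}$ in~\cite[Section~5.1]{FNSZ23}. It is set aside there because its value gap fails when all items cost the same. With prices, it turns out to be extremal. The tangent plane argument below also follows~\cite{FNSZ23}.

\begin{proof}[Proof of Lemma~\ref{lem:base} for $\theta=\gamma_p$]
Let $\rho_i=(p-i)/(p-i+1)$ for $i\in[m]$, and define
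\[
 G(x,y)=1-\frac1p\sum_{a=1}^p(1-y_a)\prod_{i\leq\min\{a,m\}}\rho_i^{x_i}.
\]

\emph{Validity.} Consider the universe $[p]$ with weight $1/p$ on each point. Let $o_a$ cover the point $a$. Let every ordinary item of type $i$ cover each point $a\geq i$ independently with probability $1-\rho_i$. Then $G$ is the expected covered weight. A finite convex combination of weighted coverage functions is again one, over the disjoint union of their universes. We have $G(\zero,\zero)=0$, $G(\zero,\one)=1$, and $G(\zero,\be_i)=1/p$.

\emph{Indistinguishability.} The summands with $a<i$ depend on neither $x_i$ nor $y_i$. Under $(x,y)$, the $p-i+1$ summands with $a\geq i$ are all equal. Setting $y_i=1$ deletes one of them, whereas increasing $x_i$ multiplies each of them by $(p-i)/(p-i+1)$. Both operations leave the same sum.

\emph{Value gap.} The function $x\mapsto G(x,\be_p)=1-\frac1p\sum_{a=1}^m\prod_{i\leq a}\rho_i^{x_i}$ is concave on $\mathbb{R}^m$, since each product is the exponential of a linear function. It therefore lies below its tangent plane at $x=\one$. As $\prod_{i\leq a}\rho_i=(p-a)/p$, its value there is
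\[
 1-\frac1{p^2}\sum_{a=1}^m(p-a)=\frac{p+1}{2p}.
\]
Let $\lambda_i$ be its $i$-th partial derivative at $\one$. With $d=p-i\geq1$,
\[
 \lambda_i=\frac{\ln(1/\rho_i)}{p^2}\sum_{a=i}^m(p-a)=\frac{d(d+1)}{2p^2}\,\ln\Bigl(1+\frac1d\Bigr).
\]
The inequalities $1/(d+1)\leq\ln(1+1/d)\leq1/d$ give $d/(2p^2)\leq\lambda_i\leq(d+1)/(2p^2)\leq d/p^2$.
\end{proof}

\subsection{From a Base Function to Hard Instances}\label{sec:instances}

Fix $G$ and its prices, and let $\eps$, $k$, and $N$ be as in Theorem~\ref{thm:hardness}. Put $\lambda=\sum_i\lambda_i$. The price bounds imply $1/8\leq\lambda\leq1$ and $1/(2p^2)\leq\lambda_i\leq2/p$. Player $i\in[m]$ will have $n_i$ blocks, each with $\ell_i$ slots, where
\[
 \ell_i=\left\lfloor\frac{(k-1)\lambda_i}{\lambda}\right\rfloor\qquad\text{and}\qquad n_i=\left\lfloor\frac{N-1}{2m\ell_i}\right\rfloor.
\]

\begin{lemma}\label{lem:parameters}
For every $i\in[m]$, we have
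\[
 \ell_i\geq\frac{18}{\eps},\qquad\frac{k\lambda_i}{\ell_i}\leq\lambda+\frac\eps9,\qquad\text{and}\qquad n_i\ell_i\geq\frac N{4p}.
\]
\end{lemma}
\begin{proof}
Let $u=k\lambda_i/\lambda$. Then $u\geq k/(2p^2)\geq20/\eps$, and so $\ell_i\geq u-2\geq(1-\eps/10)u\geq18/\eps$. This also gives $k\lambda_i/\ell_i\leq\lambda/(1-\eps/10)\leq\lambda+\eps/9$. Next, $\ell_i\leq u\leq16k/p$, so $2m\ell_i<32k\leq N$. Thus the fraction defining $n_i$ is at least $1$, and rounding it down loses at most half of it. Hence, $n_i\ell_i\geq(N-1)/(4m)\geq N/(4p)$.
\end{proof}

\paragraph{The ground set.}
For $i\in[m]$, let
\[
 W_i=\{(i,j,h,b): j\in[n_i],\ h\in[\ell_i],\ b\in\{0,1\}\}.
\]
We say that $(i,j,h,0)$ and $(i,j,h,1)$ are the two \emph{twins} in slot $h$ of block $(i,j)$. The sets $W_1,\dots,W_m$ have at most $N-1$ elements in total. The set $W_p$ consists of an element $w$ and of dummy elements that bring $|W|$ to $N$.

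\paragraph{The objective functions.}
There is one function $f_t$ for every $t=(t_1,\dots,t_m)$ with $t_i\in[n_i]$. The block $(i,t_i)$, which we call \emph{hidden}, represents the special item $o_i$. Every other block $(i,j)$ represents an ordinary item of type $i$, and $w$ represents $o_p$.

Formally, choose a slot $\xi_{ij}\in[\ell_i]$ in every block, uniformly and independently. A set $S\subseteq W$ \emph{activates} the block $(i,j)$ if it contains at least one twin in slot $\xi_{ij}$ of that block. Let $x_i$ be the number of activated blocks $(i,j)$ with $j\neq t_i$. Let $y_i$ indicate whether $(i,t_i)$ is activated, and let $y_p$ indicate whether $w\in S$. We define
\[
 f_t(S)=\E_\xi[G(x,y)].
\]

\paragraph{The inputs.}
Let $z=(z^1,\dots,z^m)$ with $z^i\in\{0,1\}^{[n_i]\times[\ell_i]}$. The instance $(t,z)$ has the objective $f_t$ and the sets
\[
 V_i=\{(i,j,h,z^i_{jh}): j\in[n_i],\ h\in[\ell_i]\}\quad\text{for } i\in[m],\qquad V_p=\{w\}.
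\]
Note that $f_t$ does not depend on $z$.

\begin{lemma}\label{lem:instances}
For all $t$ and $z$, the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The function $f_t$ is non-negative, monotone, and submodular. If $\theta=\gamma_p$, it is a weighted coverage function.
\item For $i\in[m]$, the restriction of $f_t$ to $W_1\cup\dots\cup W_i$ depends only on $t_1,\dots,t_{i-1}$.
\item The optimal value of the instance $(t,z)$ is $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $\xi$, each element stands for at most one item, and $G$ is evaluated on the set of items represented in $S$. Duplicating items and adding dummies preserves the properties in (i), and so does averaging over $\xi$.

For (ii), fix $\xi$ and $S\subseteq W_1\cup\dots\cup W_i$. All coordinates of $x$ and $y$ beyond the $i$-th are zero, and those before the $i$-th are determined by $t_1,\dots,t_{i-1}$. By indistinguishability, $G(x,y)$ depends on $x_i$ and $y_i$ only through $x_i+y_i$. This sum is the number of activated blocks of player $i$, which does not depend on $t$.

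For (iii), take $w$ and all elements of $V$ in the hidden blocks. This set has $1+\sum_i\ell_i\leq k$ elements. Its value is $G(\zero,\one)=1$, and $G$ never exceeds $1$.
\end{proof}

The next lemma shows that exceeding $\theta$ requires many elements from the hidden blocks.

\begin{lemma}\label{lem:gap}
Let $S\subseteq W$ with $|S|\leq k$, and let $A_i$ be the number of elements of $S$ in the block $(i,t_i)$. Then
\[
 f_t(S)\leq\theta+\frac\eps9+\frac2p\sum_{i=1}^m\frac{A_i}{\ell_i}.
\]
\end{lemma}
\begin{proof}
By the validity and value gap properties,
\[
 G(x,y)\leq G(x,\be_p)+\sum_{i=1}^my_i\,G(\zero,\be_i)\leq\theta-\lambda+\sum_{i=1}^m\lambda_ix_i+\frac2p\sum_{i=1}^my_i.
\]
Each element of $S\cap W_i$ activates its block with probability $1/\ell_i$. Hence, $\E_\xi[y_i]\leq A_i/\ell_i$ and $\E_\xi[x_i]\leq|S\cap W_i|/\ell_i$. By Lemma~\ref{lem:parameters}, the latter bound gives
\[
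 \sum_{i=1}^m\lambda_i\,\E_\xi[x_i]\leq\frac{\lambda+\eps/9}{k}\cdot|S|\leq\lambda+\frac\eps9.
\]
The lemma follows by taking expectations in the first display.
\end{proof}

\subsection{The Communication Lower Bound}\label{sec:lower}

Consider a protocol with communication complexity $C$, and run it on the instance $(t,z)$, where $t$ and $z$ are uniform and independent. Let $S$ be its output, let $\mathcal{F}$ be the event that $S$ is feasible, and define $A_i$ as in Lemma~\ref{lem:gap}.

\begin{lemma}\label{lem:few}
For every $i\in[m]$, we have $\E[A_i\cdot\one_{\mathcal{F}}]\leq1+(C+1)/n_i$.
\end{lemma}
\begin{proof}
Condition on all random bits of the protocol, and on $t_j$ and $z^j$ for all $j\neq i$. The variables $t_i$ and $z^i$ remain uniform and independent. By Lemma~\ref{lem:instances}(ii), the oracles of players $1,\dots,i$ do not depend on $t_i$. The message $M$ of player $i$ is therefore a function of $z^i$ alone. The inputs and oracles of the later players do not depend on $z^i$, so $S$ is a function of $(M,t_i)$.

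We apply Lemma~\ref{lem:index} to the $n_i$ blocks of $z^i$, with $J=t_i$. The decoder first computes $S$. If $S$ contains both twins of some slot, then $S$ is infeasible, and the decoder makes no guesses. Otherwise, for every element $(i,t_i,h,b)\in S$, it guesses that $z^i_{t_ih}=b$. Whenever $S$ is feasible, the decoder makes $A_i$ guesses and all of them are correct. This proves the bound under the conditioning, and averaging completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Suppose that the protocol has guarantee $\theta+\eps$, where for $\theta=\gamma_p$ we require this only on weighted coverage functions. By Lemma~\ref{lem:instances}, the guarantee applies to all our instances, and their optimal value is $1$. Lemmas~\ref{lem:gap}, \ref{lem:few}, and~\ref{lem:parameters}, in this order, give
\begin{align*}
 \theta+\eps\leq\E[f_t(S)\cdot\one_{\mathcal{F}}]
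 &\leq\theta+\frac\eps9+\frac2p\sum_{i=1}^m\frac{\E[A_i\cdot\one_{\mathcal{F}}]}{\ell_i}\\
 &\leq\theta+\frac\eps9+\frac2p\sum_{i=1}^m\left(\frac1{\ell_i}+\frac{C+1}{n_i\ell_i}\right)
 \leq\theta+\frac{2\eps}9+\frac{8p(C+1)}N.
\end{align*}
Thus, $C+1\geq7\eps N/(72p)$. The assumptions on $k$ and $N$ imply $\eps N/(72p)\geq1$, and so $C\geq\eps N/(12p)$.
\end{proof}

\appendix
\section{Formal Connections to the Applications}\label{app:applications}

In the streaming model, the algorithm knows $k$ and $W$, and the elements of a set $V\subseteq W$ arrive in adversarial order. The algorithm may query $f$ on sets of any size, provided that all their elements have already arrived. At the end, it outputs at most $k$ elements of $V$. Only the memory kept between arrivals is counted. In this model, $N$ bits suffice to solve the problem exactly, since the algorithm can record which elements have arrived.

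\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Let $p=\lceil1/\eps\rceil$, so that $2\leq p\leq3/(2\eps)$ and $\gamma_p+\eps/2\leq1/2+\eps$. A streaming algorithm yields a $p$-player protocol in the usual way. Player $i$ resumes the algorithm from the memory state that she receives, feeds it $V_i$, and forwards the new state. The queries made meanwhile involve only elements of $V_1\cup\dots\cup V_i$, so her oracle can answer them. The protocol has guarantee at least $\gamma_p+\eps/2$ on coverage functions, and its messages are no longer than the memory of the algorithm.

Since $k\geq180/\eps^3\geq40p^2/(\eps/2)$, Theorem~\ref{thm:hardness} applies with $\eps/2$ in place of $\eps$. The memory is therefore at least $\eps N/(24p)\geq\eps^2N/36$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
We use the following reduction~\cite[Theorem~1.5 and Appendix~A.2]{FNSZ23}. Consider a deterministic two-player protocol in which the first player accesses only the elements of $V_1$, and the second accesses only the elements of $V_2$ and those listed in the message. If its messages have at most $c$ elements, then robust submodular maximization has an algorithm with the same guarantee and with summaries of $O(dc)$ elements. For $p=2$, the protocol of Theorem~\ref{thm:protocol}(ii) meets these conditions, has guarantee $2/3-\eps$, and sends at most $8k/\eps$ elements.
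\end{proof}

\end{document}
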